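# A short proof of the existence of the influence function of transport quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Sanz, Sheng, Wu and Avella Medina proved that the Brenier map between regular measures can be differentiated under point-mass contamination of the target. The derivative is the gradient of a Neumann Green function and has a pole of order $d-1$. We give a short proof of this theorem under the same hypotheses and with the same conclusions. One pointwise convexity inequality replaces the Wasserstein estimates and the analysis of the set sent to the atom. No global compactness argument is needed, and all dimensions $d\ge2$ are treated together. The same inequality also gives convergence in the optimal range of Sobolev spaces.

## 1. Introduction

### Setting and results

Let $d\ge2$ and $0<\alpha<1$. Let $\Omega,\Omega^*\subset\mathbb R^d$ be bounded open convex sets with $C^{2,1}$ boundaries. Let $\mu$ and $P$ be probability measures on these sets, with strictly positive densities $f\in C^{1,\alpha}(\overline\Omega)$ and $g\in C^{1,\alpha}(\overline{\Omega^*})$. These are the *regular* measures of [1].

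Fix $x_0\in\overline{\Omega^*}$, possibly on the boundary, and put
$$P_t=(1-t)P+t\delta_{x_0},\qquad 0\le t\le1 .$$
The transport quantile function of $P_t$ is the Brenier map $Q_t=\nabla\varphi_t$ from $\mu$ to $P_t$. Since $Q_t\in\overline{\Omega^*}$ a.e., the convex function $\varphi_t$ is Lipschitz on $\overline\Omega$. We normalize it by $\int\varphi_t\,d\mu=0$, and write
$$\varphi=\varphi_0,\quad Q=Q_0,\quad F=Q^{-1},\quad a=F(x_0),\quad u_t=\varphi_t-\varphi,\quad \xi_t=u_t/t .$$
With $n$ the outer normal to $\Omega$, set
$$A=f\,(D^2\varphi)^{-1},\qquad L\psi=\operatorname{div}(A\nabla\psi),$$
$$X_p=\{\psi\in W^{2,p}(\Omega):A\nabla\psi\cdot n=0\text{ on }\partial\Omega\}.$$

The main theorem of [1], Theorem 3.1 there, is the following.

**Theorem 1.** *Let $1<q<\frac{d(d+2)}{d^2+2d-4}$ and $p=q/(q-1)$.*

*(a) There is exactly one $G_a\in L^q(\Omega)$ such that*
$$\int G_a\,d\mu=0,\qquad \int_\Omega G_a\,L\psi\,dz=\int\psi\,d\mu-\psi(a)\quad\text{for all }\psi\in X_p. \tag{1}$$
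*It does not depend on $q$.*

*(b) As $t\downarrow0$, $\xi_t\to G_a$ in $L^q(\Omega)$.*

*(c) $G_a\in C^2(\Omega\setminus\{a\})$. If $K\subset\Omega\setminus\{a\}$ is compact, then $Q_t$ is $C^1$ near $K$ for small $t$, and*
$$\frac{Q_t-Q}{t}\longrightarrow\nabla G_a\quad\text{in }C^1(K).$$

Thus $\nabla G_a(z)$ is the influence function of the quantile $Q(z)$ at $x_0$. We also prove the companion result, Theorem 3.3 of [1].

**Theorem 2.** *Fix $z\in\Omega$. There are $c,C>0$ such that $|\nabla G_a(z)|\le C|z-a|^{1-d}$ for all $a\in\overline\Omega\setminus\{z\}$, and $|\nabla G_a(z)|\ge c|z-a|^{1-d}$ for all $a\ne z$ sufficiently close to $z$.*

The following strengthening of Theorem 1(b) appears to be new. It is not used in the proofs of Theorems 1 and 2.

**Theorem 3.** *Let $1<r<d/(d-1)$. Then $\|Q_t-Q\|_{L^r(\Omega)}\le C_r\,t$ uniformly in $x_0$, and $\xi_t\to G_a$ in $W^{1,r}(\Omega)$. Consequently $\xi_t\to G_a$ in $L^q(\Omega)$ for every $q<d/(d-2)$, meaning every finite $q$ if $d=2$. The range of $r$ is optimal.*

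### Previous work

Differentiability of the Brenier map along smooth perturbations has been studied in [4, 5, 6]. For a point mass, the only proof of Theorems 1 and 2 that I know is the one in [1]. Its proof of Theorem 1 has five stages.

1. It bounds $W_2(P_t,P)$ by transporting to a ball, removing a cone, and comparing $W_2$ with the $H^{-1}$ norm. For $d=2$ this uses Trudinger's inequality and Orlicz duality. A stability theorem for transport maps then bounds $\|Q_t-Q\|_{L^2}$.
2. It locates the set $Q_t^{-1}(x_0)$ using John's lemma.
3. It bounds $\xi_t$ in $L^q$ by duality.
4. It obtains interior estimates from qualitative stability of potentials, Caffarelli's theory and Schauder's theory.
5. It verifies the Kolmogorov–Riesz criterion and identifies the subsequential limits.

Two later papers develop the duality argument. González-Sanz, Mordant and Sheng [2] prove $L^q$ stability and limit theorems for potentials, and Kono [3] proves expansions of scalar functionals. Both control their remainders through $W_2$. These are integrated statements and do not give Theorem 1(c).

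### What is new

The main observation is that $u_t$ increases along the map $S=F\circ Q_t$:
$$c\,|\nabla u_t|^2\le u_t\circ S-u_t .$$
The map $S$ preserves $\mu$ up to mass $t$. Taking both the supremum and the integral of this inequality therefore gives a closed system of estimates, which Lemma 5 solves in one line.

This replaces stages 1 and 2, as well as the stability input in stage 4. Next, we apply duality to $\xi_t-G_a$ instead of $\xi_t$. This gives convergence with a rate and removes stage 5. We do not recover the endpoint $L^2$ estimate or the shape estimate of [1, Theorem 5.1 and Proposition 3.5]; neither is needed.

The displayed inequality is, in optimization language, the descent lemma for the difference-of-convex algorithm [7]. Its integrated form is close to the stability argument of Ambrosio and Gigli [8]. Sharp sup-norm bounds for the analogous Dirichlet problem are due to Jin, Tu and Xiong [9].

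From [1] we keep three ideas: the Taylor expansion against Neumann test functions (also used in [2, 3]), the interior linearization, and the comparison with a frozen fundamental solution. Defining $G_a$ by duality is Stampacchia's method [10]. The level-set argument in Section 5 is modelled on [11].

**Conventions.** Norms $\|\cdot\|_p$ and unmarked integrals refer to Lebesgue measure on $\Omega$, which is comparable to $\mu$. A prime denotes the conjugate exponent. Constants $c,C>0$ may depend on the data and on the exponents, but never on $t$.

## 2. Classical tools and the Green function

Besides Brenier's theorem and standard facts on Sobolev spaces, we quote four results. Versions of all four are used in [1]. None concerns a singular target or differentiation in $t$.

**(T1) The unperturbed map** ([12] and [13, Theorem 1.1]). The map $Q:\overline\Omega\to\overline{\Omega^*}$ is a diffeomorphism. Both $Q$ and $F$ are $C^{1,\eta}$ up to the boundary for every $\eta<1$. Moreover $\varphi\in C^{3,\alpha}_{\rm loc}(\Omega)$, and
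$$cI\le D^2\varphi\le CI,\qquad g(Q)\det D^2\varphi=f .$$
(By [12], $f/g(Q)$ is Hölder on $\overline\Omega$. One application of [13] makes it Lipschitz, and a second gives every $\eta<1$. The same applies to $F$. The interior statement is Schauder theory.)

**(T2) The oblique derivative problem** ([14, §3.1.1]). Let $\mathcal L=\operatorname{tr}(\mathsf A D^2)+\mathsf b\cdot\nabla$ be uniformly elliptic, with coefficients continuous on $\overline\Omega$. Let $\gamma\in C^1(\overline\Omega;\mathbb R^d)$ be nowhere tangent to $\partial\Omega$, and let $1<p<\infty$. For large $\lambda$, the operator $\mathcal L-\lambda$ is an isomorphism from $\{\psi\in W^{2,p}(\Omega):\gamma\cdot\nabla\psi=0\text{ on }\partial\Omega\}$ onto $L^p(\Omega)$.

**(T3) Caffarelli's interior estimates** ([15, Chapter 4]). Let $Z$ be open and convex, with $B_r(w)\subset Z\subset B_R(w)$. Let $v\in C(\overline Z)$ be convex and vanish on $\partial Z$. Suppose that its Monge–Ampère measure $E\mapsto|\partial v(E)|$ has a density $J$ with $\Lambda^{-1}\le J\le\Lambda$.

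* For some $\beta=\beta(d,\Lambda)>0$, we have $\|v\|_{C^{1,\beta}(B_{r/2}(w))}\le C(d,r,R,\Lambda)$.
* If $J\in C^\beta(Z)$ for some $\beta\in(0,1)$, then $\|v\|_{C^{2,\beta}(B_{r/2}(w))}\le C(d,r,R,\Lambda,\beta,\|J\|_{C^\beta(Z)})$.

**(T4) The interior Schauder estimate** ([16, Corollary 6.3, Lemma 6.16 and Theorem 9.20]). Let $\mathcal L=\operatorname{tr}(\mathsf A D^2)+\mathsf b\cdot\nabla$ be uniformly elliptic, with $C^\beta$ coefficients on a ball $B$. For $v\in C^2(B)$,
$$\|v\|_{C^{2,\beta}(\frac12B)}\le C\big(\|v\|_{L^1(B)}+\|\mathcal Lv\|_{C^\beta(B)}\big).$$
Here $C$ depends only on $d$, $\beta$, the radius, the ellipticity and the $C^\beta$ norms of the coefficients.

We record the usual consequence of (T1) and (T2). Write $L^p_0$ for the functions in $L^p(\Omega)$ with zero integral.

**Lemma 4.** *For $1<p<\infty$,*
$$\int\theta\,L\psi=-\int A\nabla\psi\cdot\nabla\theta\qquad(\psi\in X_p,\ \theta\in W^{1,p'}(\Omega)). \tag{2}$$
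*Moreover, $L$ is an isomorphism from $\{\psi\in X_p:\int\psi\,d\mu=0\}$ onto $L^p_0$.*

*Proof.* We have $A=g(Q)\operatorname{cof}D^2\varphi$, and the cofactor matrix is divergence free. Hence $\operatorname{div}A=f\,(\nabla\log g)(Q)$. So $A$ and $\operatorname{div}A$ are continuous on $\overline\Omega$. Green's formula, with its boundary term, therefore extends by density from smooth functions to $W^{2,p}\times W^{1,p'}$. This gives (2).

Let $\varrho$ be a $C^2$ defining function of $\Omega^*$, and put $\gamma=(\nabla\varrho)\circ Q\in C^1(\overline\Omega)$. Since $\varrho\circ Q=0$ on $\partial\Omega$, the vector $D^2\varphi\,\gamma$ is normal there. Thus $\gamma$ is a nonzero multiple of $An$, and (T2) applies on $X_p$. As $X_p\hookrightarrow L^p$ is compact, $L:X_p\to L^p$ is Fredholm of index zero.

By (2), its range lies in $L^p_0$. If $p\ge2$, taking $\theta=\psi$ shows that its kernel consists of the constants, so the range equals $L^p_0$. If $p<2$, the range is closed and contains $L^2_0$. It again equals $L^p_0$, and the kernel again consists of the constants. ∎

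**Proof of Theorem 1(a).** The stated range of $q$ corresponds to $p>d(d+2)/4$. This implies $p>d$, which is all we need here.

For $h\in L^p$, let $\psi_h\in X_p$ solve
$$L\psi_h=h-f\int h,\qquad \int\psi_h\,d\mu=0 .$$
By Lemma 4 and Morrey's inequality,
$$\|\psi_h\|_{C^{1,\eta}(\overline\Omega)}\le C\|h\|_p,\qquad \eta=1-d/p. \tag{3}$$
Since $L^p=\mathbb Rf\oplus L(X_p)$, the conditions (1) say exactly that
$$\int G_a\,h=-\psi_h(a)\qquad\text{for all }h\in L^p. \tag{4}$$
By (3) and the Riesz representation theorem, (4) has a unique solution $G_a\in L^q$, and $\|G_a\|_q\le C$ uniformly in $a\in\overline\Omega$. A solution of (1) for one $q$ is a solution for every smaller $q>1$, so $G_a$ does not depend on $q$. ∎

## 3. Convergence

### The key estimate

**Lemma 5.** *Let $S=F\circ Q_t$. Then*
$$c\,|\nabla u_t|^2\le u_t\circ S-u_t\qquad\text{a.e. in }\Omega. \tag{5}$$
*For every $m>d$, uniformly in $x_0$,*
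$$\|u_t\|_\infty\le Ct^{2/m},\qquad \|\nabla u_t\|_\infty\le Ct^{1/m},\qquad \|\nabla u_t\|_2\le Ct^{1/2+1/m}. \tag{6}$$

*Proof.* Write $u=u_t$. For a.e. $z$, put $y=S(z)$ and $x=\nabla\varphi_t(z)=\nabla\varphi(y)$. Convexity of $\varphi_t$ at $z$ and strong convexity of $\varphi$ at $y$ give
$$\varphi_t(y)-\varphi_t(z)\ \ge\ x\cdot(y-z)\ \ge\ \varphi(y)-\varphi(z)+c|y-z|^2 .$$
Since $|\nabla u(z)|=|Q(y)-Q(z)|\le C|y-z|$, this proves (5).

Let $M=\|u\|_\infty$. Note that $S_\#\mu=(1-t)\mu+t\delta_a$ and $\int u\,d\mu=0$. Taking the supremum of (5), and then its $\mu$-integral, gives
$$\|\nabla u\|_\infty^2\le CM,\qquad \|\nabla u\|_2^2\le Ct\,u(a)\le CtM. \tag{7}$$
By the Morrey–Poincaré inequality,
$$M\le C\|\nabla u\|_m\le C\|\nabla u\|_\infty^{1-2/m}\,\|\nabla u\|_2^{2/m}\le CM^{1/2}t^{1/m}.$$
Hence $M\le Ct^{2/m}$, and (7) gives the other two bounds. ∎

### Proof of Theorem 1(b)

Let $\|h\|_p\le1$ and $\zeta=\psi_h\circ F$. By (3) and (T1), $\zeta$ is bounded in $C^{1,\eta}(\overline{\Omega^*})$, and $f\,\nabla\zeta(Q)=A\nabla\psi_h$. Taylor's formula on the convex set $\overline{\Omega^*}$ gives
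$$
\begin{aligned}
t\,\psi_h(a)=\int\zeta\,d(P_t-P)
&=\int\big[\zeta(Q+\nabla u_t)-\zeta(Q)\big]\,d\mu\\
&=\int A\nabla\psi_h\cdot\nabla u_t+O\big(\|\nabla u_t\|_2^{1+\eta}\big).
\end{aligned}
$$
By (4), the left side is $-t\int G_ah$. By (2) and $\int u_t\,d\mu=0$, the last integral is $-\int u_th$. Divide by $t$, take the supremum over $h$, and use (6):
$$\|\xi_t-G_a\|_q\le Ct^{-1}\|\nabla u_t\|_2^{2-d/p}\le Ct^{(2-d/p)(1/2+1/m)-1}.$$
As $m\downarrow d$, the exponent tends to $\frac2d-\frac{d+2}{2p}$. This is positive because $p>d(d+2)/4$. Choosing $m$ close to $d$ finishes the proof. ∎

### Proof of Theorem 1(c)

Fix a ball $B$, with centre $w$, whose closure lies in $\Omega\setminus\{a\}$. We show that $\xi_t$ is bounded in $C^{2,\beta}$ on a smaller concentric ball, for some $\beta>0$ and all small $t$. By (b) and Arzelà–Ascoli, it then converges to $G_a$ in $C^2$ on that ball. A finite cover of $K$ gives (c).

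*The atom is not seen from $B$.* By (6), every subgradient of $\varphi_t$ at a point $z\in B$ is within $Ct^{1/m}$ of $Q(z)$. Since $Q(\overline B)$ is a compact subset of the open set $\Omega^*\setminus\{x_0\}$, for small $t$ we have
$$\partial\varphi_t(B)\subset\Omega^*\setminus\{x_0\}.$$

Let $E\subset B$ be compact and $Y=\partial\varphi_t(E)$. The vectors that are subgradients at two different points form a Lebesgue-null set, because the Legendre transform is not differentiable at them. As $P_t$ is absolutely continuous on $Y$, the sets $Q_t^{-1}(Y)$ and $E$ agree up to a $\mu$-null set. Therefore
$$\int_E f=(1-t)\int_{\partial\varphi_t(E)}g. \tag{8}$$
So on $B$ the Monge–Ampère measure of $\varphi_t$ has a density $J_t$ between two fixed positive constants.

*Bounds on $\varphi_t$.* Let $\ell$ be the affine function tangent to $\varphi$ at $w$. Choose $\delta>0$ with $\varphi-\ell\ge2\delta$ on $\partial B$. By (6), $\|u_t\|_\infty<\delta/2$ for small $t$. The convex set
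$$Z_t=\{z\in B:\varphi_t(z)<\ell(z)+\delta\}$$
then contains a fixed ball about $w$, and $\varphi_t-\ell-\delta$ vanishes on $\partial Z_t$.

The first part of (T3) bounds $\varphi_t$ in $C^{1,\beta}$ on a fixed ball $B'$ about $w$. We may take $\beta\le\alpha$. Shrinking $E$ to a point in (8) gives
$$J_t=\frac{f}{(1-t)\,g(\nabla\varphi_t)},$$
which is thus bounded in $C^\beta(B')$. Repeat the construction of $Z_t$ inside $B'$. The second part of (T3) bounds $\varphi_t$ in $C^{2,\beta}$ on a fixed ball $B''$ about $w$. Since $\det D^2\varphi_t\ge c$, we also have $cI\le D^2\varphi_t\le CI$ there.

*Bounds on $\xi_t$.* On $B''$,
$$\log\det D^2\varphi_t+\log g(\nabla\varphi_t)=\log f-\log(1-t).$$
Subtract the equation for $t=0$ and divide by $t$. This gives
$$\operatorname{tr}(\mathsf A_tD^2\xi_t)+\mathsf b_t\cdot\nabla\xi_t=-\frac{\log(1-t)}t,$$
where
$$\mathsf A_t=\int_0^1(D^2\varphi+sD^2u_t)^{-1}ds,\qquad \mathsf b_t=\int_0^1(\nabla\log g)(Q+s\nabla u_t)\,ds .$$
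These operators are uniformly elliptic, with coefficients bounded in $C^\beta(B'')$. The right side is a bounded constant, and $\|\xi_t\|_1\le C$ by (b). So (T4) bounds $\xi_t$ in $C^{2,\beta}(\frac12B'')$. ∎

This completes the proof of Theorem 1.

**Remark.** The proof never uses that the contamination is a single atom. It applies to $P_t=(1-t)P+t\nu$ for any probability measure $\nu$ on $\overline{\Omega^*}$. One replaces evaluation at $a$ by integration against $F_\#\nu$, and the excluded set $\{a\}$ by $F(\operatorname{supp}\nu)$.

## 4. The pole: proof of Theorem 2

By (1) and Theorem 1(c), $LG_a=f$ classically in $\Omega\setminus\{a\}$.

For $a\in\Omega$, let $\Phi_a$ be the standard fundamental solution of $\operatorname{div}(A(a)\nabla\Phi_a)=-\delta_a$. In every dimension $d\ge2$,
$$\nabla\Phi_a(z)=-\frac{A(a)^{-1}(z-a)}{|\mathbb S^{d-1}|\sqrt{\det A(a)}\,\big[(z-a)\cdot A(a)^{-1}(z-a)\big]^{d/2}},$$
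so $|\nabla\Phi_a(z)|$ is comparable to $|z-a|^{1-d}$. We claim that for each compact $K\subset\Omega$ there are $\rho,C>0$ such that
$$|\nabla G_a(z)-\nabla\Phi_a(z)|\le C|z-a|^{3/2-d}\qquad(a\in K,\ 0<|z-a|\le\rho). \tag{9}$$

This implies the theorem. Taking $K$ to be a closed ball about $z$ gives both bounds for $0<|z-a|\le\rho_0$, with $\rho_0$ small. For all other $a\in\overline\Omega\setminus\{z\}$, we have $LG_a=f$ on $B_{\rho_0}(z)$ and $\|G_a\|_1\le C$. Then (T4) gives $|\nabla G_a(z)|\le C$, which suffices because $\Omega$ is bounded.

To prove (9), choose $\rho\in(0,1)$ and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on the $2\rho$-neighbourhood of $K$. All constants below are uniform in $a\in K$. Since $A\in C^{1,\alpha}_{\rm loc}(\Omega)$, we have in the sense of distributions
$$L(\chi\Phi_a)=-\delta_a+k_a,\qquad |k_a(y)|\le C|y-a|^{1-d}. \tag{10}$$
Indeed, on that neighbourhood $k_a=\operatorname{div}[(A-A(a))\nabla\Phi_a]$. The field in brackets is $O(|y-a|^{2-d})$, so it contributes no mass at $a$.

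Put $s=2d/(2d-1)$, so that $s'=2d$. Then $\chi\Phi_a$ and $k_a$ are bounded in $L^s$. By density, (10) may be tested against any $\psi\in W^{2,2d}(\Omega)$. Testing against $1$ gives $\int k_a=1$. Lemma 4 now provides $v\in X_s$ with
$$Lv=f-k_a,\qquad \|v\|_{W^{2,s}}\le C.$$
By (2) and (10),
$$\int(\chi\Phi_a+v)\,L\psi=\int\psi\,d\mu-\psi(a)\qquad(\psi\in X_{2d}).$$
The uniqueness proved in Section 2, with $p=2d$, shows that $G_a=\chi\Phi_a+v+\text{const}$. It remains to bound $\nabla v(z)$.

Sobolev's inequality gives $\|\nabla v\|_{s^*}\le C$, where $d/s^*=d/s-1=d-\frac32$. Let $R=|z-a|\le\rho$. For $y\in B_{1/2}(0)$, put
$$\tilde v(y)=R^{d-2}v(z+Ry)-\kappa,\qquad \tilde A(y)=A(z+Ry),\qquad V(y)=R^{d-1}\nabla\Phi_a(z+Ry),$$
where the constant $\kappa$ makes the mean of $\tilde v$ zero. By Poincaré's inequality,
$$\|\tilde v\|_{L^1(B_{1/2})}\le C\|\nabla\tilde v\|_{L^{s^*}(B_{1/2})}\le CR^{d-1-d/s^*}=CR^{1/2}.$$
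Also, $\tilde v$ is $C^2$ and satisfies
$$\operatorname{div}(\tilde A\nabla\tilde v)=R^df(z+Ry)-\operatorname{div}\big[(\tilde A-A(a))V\big].$$
On $B_{1/2}$ we have $\|V\|_{C^2}\le C$ and $\|\tilde A-A(a)\|_{C^{1,\alpha}}\le CR$. So the right side is $O(R)$ in $C^\alpha$. By (T4),
$$R^{d-1}|\nabla v(z)|=|\nabla\tilde v(0)|\le CR^{1/2},$$
which is (9). ∎

## 5. Optimal exponents: proof of Theorem 3

Write $u=u_t$ and $N=\|\nabla u\|_r$. This is finite, and we may assume it is positive. Let $r^*=dr/(d-r)$.

By (5), $u\circ S\ge u$ a.e. Hence at most mass $t$ crosses any level $k\in\mathbb R$:
$$\mu(u\le k<u\circ S)=\mu(u\circ S>k)-\mu(u>k)\le t. \tag{11}$$

Let $H,\lambda>0$. Suppose $|u(z)|\le H$ and $|\nabla u(z)|>\lambda$. By (5), the interval $[u(z),u(S(z)))$ then contains a point of $c\lambda^2\mathbb Z\cap[-H,H+c\lambda^2]$. There are at most $2H/(c\lambda^2)+2$ such points. Apply (11) at each of them, and bound $\mu(|u|>H)$ by the Chebyshev and Sobolev–Poincaré inequalities. We obtain
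$$\mu(|\nabla u|>\lambda)\le C\Big[\Big(\frac NH\Big)^{r^*}+\frac{tH}{\lambda^2}+t\Big].$$

Choose $H$ to make the first two terms equal. Their common value is $(\sqrt{tN}/\lambda)^\sigma$, where
$$\frac1\sigma=\frac{r^*+1}{2r^*}=\frac12\Big(\frac1r+\frac{d-1}d\Big).$$
Thus $r<\sigma<d/(d-1)$, and in particular $\sigma'>d$. By (6), the set $\{|\nabla u|>\lambda\}$ is null unless $\lambda\le Ct^{1/\sigma'}$. In that case $t\le C(t/\lambda)^\sigma$. So for all $\lambda>0$,
$$\mu(|\nabla u|>\lambda)\le C\min\Big\{1,\Big(\frac{\sqrt{tN}+t}{\lambda}\Big)^\sigma\Big\}.$$
Integrating against $r\lambda^{r-1}d\lambda$ gives $N\le C(\sqrt{tN}+t)$. Hence $N\le Ct$, uniformly in $x_0$.

It follows that $\xi_t$ is bounded in $W^{1,r}(\Omega)$ for every $r<d/(d-1)$. By the proof of Theorem 1(c), $\xi_t\to G_a$ and $\nabla\xi_t\to\nabla G_a$ pointwise in $\Omega\setminus\{a\}$. The bound for a slightly larger exponent and Vitali's theorem give convergence in $W^{1,r}(\Omega)$. Sobolev's embedding gives the stated $L^q$ convergence.

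Finally, if $a\in\Omega$, then (9) shows that $\nabla G_a\notin L^{d/(d-1)}(\Omega)$. So the range of $r$ cannot be enlarged. ∎

## References

1. A. González-Sanz, S. Sheng, B. Wu, M. Avella Medina, *The influence function of transport-based quantiles*, arXiv:2607.19080 (2026).
2. A. González-Sanz, G. Mordant, S. Sheng, *Empirical optimal transport potentials: fast rates and a functional central limit theorem*, arXiv:2608.00649 (2026).
3. H. Kono, *Central limit theorems for optimal transport functionals*, arXiv:2610.27857 (2026).
4. G. Loeper, *On the regularity of the polar factorization for time dependent maps*, Calc. Var. Partial Differential Equations 22 (2005).
5. A. González-Sanz, S. Sheng, *Linearization of Monge–Ampère equations and statistical applications*, preprint (2024).
6. F.-U. Caja-Lopez, M. G. Delgadino, J. Kitagawa, *Stability of optimal transport maps and second variation of the 2-Monge–Kantorovich distance*, arXiv:2605.24232 (2026).
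7. T. Pham Dinh, H. A. Le Thi, *Convex analysis approach to d.c. programming: theory, algorithms and applications*, Acta Math. Vietnam. 22 (1997).
8. N. Gigli, *On Hölder continuity-in-time of the optimal transport map towards measures along a curve*, Proc. Edinb. Math. Soc. 54 (2011).
9. T. Jin, X. Tu, J. Xiong, *Extremal Alexandrov estimates: singularities, obstacles, and stability*, arXiv:2602.06468 (2026).
10. G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965).
11. P. Bénilan, L. Boccardo, T. Gallouët, R. Gariepy, M. Pierre, J. L. Vázquez, *An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1995).
12. L. A. Caffarelli, *Boundary regularity of maps with convex potentials*, Comm. Pure Appl. Math. 45 (1992).
13. S. Chen, J. Liu, X.-J. Wang, *Global regularity for the Monge–Ampère equation with natural boundary condition*, Ann. of Math. 194 (2021).
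14. A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.
15. A. Figalli, *The Monge–Ampère Equation and Its Applications*, European Mathematical Society, 2017.
16. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
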